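\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Outliers and stability in large elliptic Lotka--Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Lotka--Volterra system whose interaction matrix is a Gaussian elliptic random matrix, of strength $\sigma$ and correlation $\rho$, plus a competitive mean. Physicists predicted that it has a unique stable equilibrium for $\sigma<\sigma_c=\sqrt2/(1+\rho)$, whereas earlier proofs stop at $1/\sqrt{2(1+\rho)}$. We prove the prediction for all $-1<\rho\le1$. For $\rho\le0$, which includes May's model with independent entries, we show that $\sigma_c$ is a sharp threshold for the dynamics: below it a typical solution converges, and above it every equilibrium is unstable. We also locate the outliers of the submatrix indexed by the surviving species, an index set that depends on the whole matrix.
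\end{abstract}
\maketitle

\section{Introduction}

In this paper, we find the point at which a large system of randomly interacting species stops settling to an equilibrium. The answer is governed by a low rank perturbation of an elliptic random matrix, so we first recall what is known about such matrices. Asymptotic notation refers to the limit $N\to\infty$ and is explained in Section \ref{sec:notation}.

\subsection{Elliptic random matrices}

\begin{definition}[Gaussian elliptic matrices]
Let $-1\le\rho\le1$. We call $X=X_N$ a \emph{Gaussian elliptic matrix} with correlation $\rho$ if its $N^2$ entries are real, centered and jointly Gaussian, with
$$\E X_{ij}X_{kl}=N^{-1}(\delta_{ik}\delta_{jl}+\rho\,\delta_{il}\delta_{jk}).$$
\end{definition}

The values $\rho=0$ and $\rho=1$ give the real Ginibre ensemble and the GOE. Let $\mathcal E_\rho$ be the filled ellipse centered at $0$ with real semi-axis $1+\rho$ and imaginary semi-axis $1-\rho$. By the elliptic law \cite{G,NgO}, the empirical spectral measure of $X$ converges to a measure $\mu_\rho$, which is uniform on $\mathcal E_\rho$ when $|\rho|<1$ and is the semicircle law when $\rho=1$.

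\subsection{Outliers in the spectrum}

Tao \cite{T} located the outliers created by a bounded rank perturbation when $\rho=0$. O'Rourke and Renfrew treated all $\rho$, for any entries with four moments. We quote a special case.

\begin{theorem}[Outliers for elliptic matrices, \cite{OR}]\label{thm:OR}
Let $C_N$ be deterministic, with bounded rank and norm and with nonzero eigenvalues independent of $N$. Almost surely, each eigenvalue $\lambda$ of $C_N$ with $|\lambda|>1$ produces an eigenvalue $\lambda+\rho/\lambda+o(1)$ of $X+C_N$, and all other eigenvalues are within $o(1)$ of $\mathcal E_\rho$.
\end{theorem}

Fluctuations and band matrices are studied in \cite{BCR} and \cite{H}. A principal use of Theorem \ref{thm:OR} is the stability criterion of May \cite{M} and of Allesina and Tang \cite{AT}. Fix $\sigma>0$ and $\mu\ge0$, let $\one$ be the vector of ones, and put
$$A:=\sigma X-\frac{\mu}{N}\one\one^{\mathrm T}.$$
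For $\rho\ge0$ or $\mu=0$, Theorem \ref{thm:OR} shows that the linear system $\dot u=(A-I)u$ loses stability at $\sigma(1+\rho)=1$. The linear system is a stand-in for a nonlinear one, in which many species die out. The relevant matrix is then indexed by the survivors. They are selected by $A$ itself, and Theorem \ref{thm:OR} no longer applies.

\subsection{Lotka--Volterra systems}

The standard nonlinear model is
\begin{equation}\label{eq:LV}
\dot x_i=x_i\big(1-x_i+(Ax)_i\big),\qquad x_i(0)>0,\qquad 1\le i\le N.
\end{equation}

\begin{definition}[Equilibria]
An \emph{equilibrium} is a vector $\bar x\in\R^N$ with $\bar x=(\one+A\bar x)_+$, where the positive part is taken in each coordinate. It is \emph{stable} if all eigenvalues of the Jacobian of \eqref{eq:LV} at $\bar x$ have negative real part, and \emph{unstable} if one has positive real part.
\end{definition}

Thus an equilibrium is a rest point that no extinct species can invade. The limit of any convergent solution of \eqref{eq:LV} is an equilibrium.

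Following work of Opper and Diederich \cite{OD} on replicator equations, Bunin \cite{B} and Galla \cite{Ga} predicted by non-rigorous methods that \eqref{eq:LV} converges to a unique equilibrium, with truncated Gaussian coordinates, exactly when $\sigma$ is below
$$\sigma_c:=\frac{\sqrt2}{1+\rho}.$$
We refer to \cite{Survey} for a mathematical survey. To our knowledge, the best rigorous result is the following.

\begin{theorem}[Weak interactions, \cite{AHMN,CEN,GHN}]\label{thm:old}
Let $\mu=0$ and $\sigma<1/\sqrt{2(1+\rho)}$. Almost surely, for $N$ large, \eqref{eq:LV} has a unique equilibrium. It attracts all solutions, and the empirical distribution of its coordinates converges to the predicted law.
\end{theorem}

In this range the symmetric part of $I-A$ is positive definite, so Volterra's Lyapunov function decreases everywhere. That property fails for larger $\sigma$. For $\rho=0$, Theorem \ref{thm:old} reaches $1/\sqrt2$, while $\sigma_c=\sqrt2$.

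\section{Main results}

From now on $-1<\rho\le1$, $\sigma>0$ and $\mu\ge0$ are fixed. Vectors carry the norm $\|u\|^2:=\frac1N\sum_i|u_i|^2$. An event holds \emph{with exponentially high probability} (w.e.h.p.) if its probability is $1-O(e^{-cN})$ for some $c>0$.

Let $Z$ be a standard Gaussian variable. Put $m_0(\Delta):=\Prob(\Delta+Z>0)$ and $m_k(\Delta):=\E(\Delta+Z)_+^k$ for $k=1,2$. For $\sigma<\sigma_c$, the equation
\begin{equation}\label{eq:cavity}
\sigma\big(m_2(\Delta)+\rho\,m_0(\Delta)\big)=\sqrt{m_2(\Delta)}
\end{equation}
has a unique positive solution $\Delta_*$ (Lemma \ref{lem:cavity}). With $m_k^*:=m_k(\Delta_*)$, define
$$\psi_*:=\sigma^2m_0^*,\quad \delta_*:=\sigma\sqrt{m_2^*},\quad \gamma_*:=\frac{\psi_*}{\delta_*},\quad p_*:=\delta_*-\gamma_*,\quad \chi:=\psi_*\Delta_*^2-p_*^2,$$
$$s_*:=\Big(\Delta_*+\frac{\mu m_1^*}{\delta_*}\Big)^{-1},\qquad Y:=\frac{s_*}{\delta_*}(\Delta_*+Z)_+-s_*(\Delta_*+Z)_-.$$
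Given an equilibrium $\bar x$, Volterra's function is $V(x):=\frac1N\sum_iV_i$, where $V_i:=x_i-\bar x_i-\bar x_i\log(x_i/\bar x_i)$, and $V_i:=x_i$ if $\bar x_i=0$.

\begin{theorem}[Unique stable equilibrium]\label{thm:main}
Let $\sigma<\sigma_c$. There is $\eps_0>0$ such that the following hold w.e.h.p.
\begin{enumerate}[(i)]
\item The system \eqref{eq:LV} has exactly one equilibrium $\bar x$, and it is stable.
\item Every solution with $V(x(0))\le\eps_0$ converges to $\bar x$.
\end{enumerate}
Almost surely, the fraction of nonzero coordinates of $\bar x$ tends to $m_0^*$, and the empirical distribution of $\bar x$ tends to the law of $Y_+$ in the quadratic Wasserstein distance.
\end{theorem}

We next consider solutions that start far from $\bar x$.

\begin{theorem}[Convergence of the dynamics]\label{thm:dyn}
Let $\sigma<\sigma_c$. If $\rho>0$, assume also that $m_2^*>(1+\rho^2)m_0^*$. Let $x(0)$ be deterministic, with $\|x(0)\|+\|\log x(0)\|=O(1)$. Then w.e.h.p.\ the solution of \eqref{eq:LV} exists for all time and converges to $\bar x$ as $t\to\infty$.

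If $\rho=1$, no extra assumption is needed, and w.e.h.p.\ all solutions converge to $\bar x$.
\end{theorem}

Time tends to infinity at fixed $N$ in this statement. The threshold cannot be raised.

\begin{theorem}[Above the threshold]\label{thm:above}
Let $\sigma>\sigma_c$.
\begin{enumerate}[(i)]
\item If $\mu=0$, then for each $C>0$, w.e.h.p.\ no equilibrium has $\|\bar x\|\le C$.
\item If $\rho\le0$, then w.e.h.p.\ every equilibrium is unstable.
\end{enumerate}
\end{theorem}

\begin{corollary}[Sharp phase transition]
Let $-1<\rho\le0$ and $\mu\ge0$. Let the $x_i(0)$ be iid and independent of $A$, with a density of compact support in $(0,\infty)$. The probability that $x(t)$ converges as $t\to\infty$ tends to $1$ if $\sigma<\sigma_c$, and to $0$ if $\sigma>\sigma_c$.
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{thm:dyn}. Almost surely there are finitely many equilibria (Section \ref{sec:count}). By the center-stable manifold theorem, an unstable one attracts a set of Lebesgue measure zero. Now apply Theorem \ref{thm:above}.
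\end{proof}

\begin{remark}
For $0<\rho<1$, Theorem \ref{thm:main} covers the whole predicted range but Theorem \ref{thm:dyn} does not. At $\rho=1/2$, Theorem \ref{thm:old} stops near $0.58$, Theorem \ref{thm:dyn} near $0.82$, and $\sigma_c\approx0.94$. We leave this gap open. We also do not treat non-Gaussian entries.
\end{remark}

The last result is the counterpart of Theorem \ref{thm:OR} for the survivors.

\begin{theorem}[Outliers for the surviving species]\label{thm:outliers}
Let $\sigma<\sigma_c$ and $S:=\{i:\bar x_i>0\}$. Put $\tilde\mu:=\mu/(\sigma\Delta_*)^2$ and
$$q(\lambda):=\Big(\lambda+\frac{\rho\psi_*}{\lambda}-1+p_*+\tilde\mu p_*^2\Big)(\lambda+\tilde\mu\chi)-\chi(1+\tilde\mu p_*)(\rho+\tilde\mu p_*).$$
Let $\lambda_1,\dots,\lambda_j$ be the zeros of $q$ with $|\lambda|>\sqrt{\psi_*}$, counted with multiplicity. Almost surely, the principal submatrix $A_{SS}$ has $j$ eigenvalues $\lambda_i+\rho\psi_*/\lambda_i+o(1)$, and its other eigenvalues are within $o(1)$ of $\sqrt{\psi_*}\,\mathcal E_\rho$.
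\end{theorem}

\begin{remark}
Treating $S$ as independent of $A$ gives the wrong outlier. For $\rho=0$ it gives $-\mu m_0^*$, whereas $q(\lambda)=\lambda^2+(\mu m_0^*-\gamma_*)\lambda-\tilde\mu\chi$. This effect was predicted by Baron, Jewell, Ryder and Galla \cite{BJRG}.
\end{remark}

\subsection{Overview}

We count equilibria with the Kac--Rice formula, as was done for related systems in \cite{FK} and non-rigorously for \eqref{eq:LV} in \cite{RRBBT}. After a change of variables, the exponential growth rate is seen to be at most zero when $\sigma<\sigma_c$, with equality only at the predicted law. Hence it suffices to prove statements, with exponentially high probability, for the matrix conditioned to have a given equilibrium. Compare \cite{HS} for spin glasses.

The conditioned matrix is a bounded rank perturbation of an elliptic matrix. We analyze it as in \cite{OR}, through an isotropic limit law and Sylvester's identity. This gives stability, and uniqueness follows from Brouwer degree.

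For the dynamics, we show that on a bounded time interval the solution can be computed from $o(N)$ products of $A$ with vectors. On the span of these vectors, Gaussian conditioning in the manner of Bolthausen \cite{Bo} shows that $V$ decreases, although it does not decrease everywhere. A small gain argument, in the spirit of \cite{Za}, then traps the solution for all time.

Sections \ref{sec:tools} and \ref{sec:fixed} contain preliminaries, and Section \ref{sec:count} contains the count. Section \ref{sec:iso} treats the conditioned matrix and proves Theorem \ref{thm:outliers}. Theorems \ref{thm:main} and \ref{thm:dyn} are completed in Section \ref{sec:dyn}, and Theorem \ref{thm:above} in Section \ref{sec:unstable}. The approximation of the solution is in Appendix \ref{app:sim}.

\subsection{Notation}\label{sec:notation}

We write $\ip uv:=\frac1N\sum_i\overline{u_i}v_i$. For real vectors, $u\otimes v$ is the matrix $w\mapsto\ip vw u$. The vector $u_J$ agrees with $u$ on $J$ and vanishes elsewhere. For a matrix $M$, $\|M\|$ is the spectral norm, $\|M\|_2$ is the Hilbert--Schmidt norm, $\tr_NM:=\frac1N\tr M$, and $\mathsf s_j(M)$ is the $j$-th smallest singular value.

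Positive constants $c,C$, and the constants in $O(\cdot)$, do not depend on $N$. The symbol $o(1)$ denotes a quantity that tends to zero with $1/N$, and $o_\theta(1)$ one that tends to zero with a parameter $\theta$, uniformly in $N$. Finally, $\psi_c:=(1+\rho)^{-2}$.

\section{Preliminary tools}\label{sec:tools}

We use repeatedly the Gaussian concentration inequality: an $O(N^{-1/2})$-Lipschitz function of a standard Gaussian vector is within $\eps$ of its mean w.e.h.p.

\subsection{Norms and determinants}

\begin{lemma}[Norm bounds]\label{lem:norm}
For each $\eps>0$ there is $\beta>0$ such that w.e.h.p.
\begin{enumerate}[(i)]
\item $\|X\|\le5$;
\item $\ip x{Xx}\le(\sqrt{1+\rho}+\eps)\|x\|^2$ for all $x$ with nonnegative coordinates;
\item $\|A_{JJ}\|\le\eps$ whenever $|J|\le\beta N$;
\item $\|A_{JJ}\|_2\le1/2$ whenever $|J|\le N^{2/5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\E\|X\|\le4+o(1)$, $\E\|X_{JJ}\|=O(\sqrt{|J|/N})$ and $\E\|X_{JJ}\|_2=O(|J|/\sqrt N)$. For unit $x\ge0$, the Sudakov--Fernique inequality compares $\ip x{Xx}$ with $\sqrt{2(1+\rho)}\ip gx$, where $g$ is a standard Gaussian vector. So the expected maximum is at most $\sqrt{2(1+\rho)}\,\E\|g_+\|\le\sqrt{1+\rho}$. Concentration and a union bound over $J$ finish the proof.
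\end{proof}

Let $\Lambda(\psi):=\psi\int\log|1-\sqrt\psi z|\,d\mu_\rho(z)$. The logarithmic potential of the ellipse is classical. With $\delta_+:=\frac12(1+\sqrt{1-4\rho\psi})$, the larger root of $\delta+\rho\psi/\delta=1$, it gives
\begin{equation}\label{eq:Lambda}
\Lambda(\psi)=\begin{cases}\Lambda_0(\psi):=\psi\log\delta_++\dfrac{\rho\psi^2}{2\delta_+^2},&\psi\le\psi_c,\\[2mm] \dfrac\psi2\log\dfrac\psi e+\dfrac1{2(1+\rho)},&\psi\ge\psi_c.\end{cases}
\end{equation}

\begin{lemma}[Regularized determinants]\label{lem:det}
Fix $\eps>0$ and then a sufficiently small $\eta>0$. With probability $1-O(e^{-cN^2})$, for every $S$ the matrix $M=I-\sigma X_{SS}$ satisfies
$$\Big|\frac1{2N}\log\det(M^{\mathrm T}M+\eta^2)-\frac{\Lambda(\sigma^2|S|/N)}{\sigma^2}\Big|\le\eps.$$
\end{lemma}
\begin{proof}
Put $\psi=\sigma^2|S|/N$, so that $\sigma X_{SS}$ has the law of $\sqrt\psi X_{|S|}$. The matrices $X_n$ converge in $*$-moments to an elliptic element $\mathsf x$, whose Brown measure is $\mu_\rho$ \cite{BL}. Thus the first term has mean $\frac{\psi}{2\sigma^2}\tau\log(|1-\sqrt\psi\mathsf x|^2+\eta^2)+o(1)$, uniformly in $S$. As $\eta\downarrow0$ this decreases to $\Lambda(\psi)/\sigma^2$, uniformly in $\psi$ by Dini's theorem. The first term is an $O(1/(\eta N))$-Lipschitz function of the underlying Gaussian variables, so concentration and a union bound apply.
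\end{proof}

\subsection{Gaussian conditioning}

\begin{lemma}\label{lem:cond}
Let $e_0$ be a deterministic real unit vector, let $P:=I-e_0\otimes e_0$, and condition on $Xe_0$.
\begin{enumerate}[(i)]
\item With $X'$ an unconditioned copy of $X$ and $g$ an independent standard Gaussian vector, $X$ has the law of
$$PX'P+Xe_0\otimes e_0+e_0\otimes P\big(\rho Xe_0+\sqrt{1-\rho^2}\,g\big).$$
\item Let $e_0,\dots,e_n$ be orthonormal, with $e_k$ a function of $Xe_0,\dots,Xe_{k-1}$. There are standard Gaussian vectors $g_1,\dots,g_n$, with $g_k$ independent of $e_1,\dots,e_k,g_1,\dots,g_{k-1}$, such that for $k\ge1$
$$\ip{e_j}{Xe_k}=\begin{cases}\ip{e_j}{g_k},&j>k,\\ \sqrt{1+\rho}\,\ip{e_k}{g_k},&j=k,\\ \rho\ip{e_k}{Xe_j}+\sqrt{1-\rho^2}\,\ip{e_j}{g_k},&j<k.\end{cases}$$
\end{enumerate}
\end{lemma}
\begin{proof}
The law of $X$ is invariant under orthogonal conjugation. In a basis that starts with $e_0$, part (i) is the regression of the first row on the first column. It leaves a fresh elliptic matrix on $e_0^\perp$ and a row whose noise is isotropic on $e_0^\perp$. Iterating gives (ii).
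\end{proof}

\subsection{Comparison with a free model}

We state what we need from Theorems 2.8 and 2.10 of Bandeira, Boedihardjo and van Handel.

\begin{lemma}[\cite{BBvH}]\label{lem:free}
Let $\Xi=\Xi_0+\sum_{a\ge1}g_a\Xi_a$ be a Hermitian matrix of size $O(N)$, with $g_a$ iid standard Gaussian. Assume $\|\sum_{a\ge1}\Xi_a^2\|=O(1)$ and that the covariance matrix of the entries has norm $O(1/N)$. Define $\Xi_{\rm free}$ by replacing the $g_a$ with free semicircular variables. Fix $\eps,\eta>0$. Uniformly in $\Xi_0$, the spectrum of $\Xi$ is within $\eps$ of the spectrum of $\Xi_{\rm free}$ w.e.h.p., and
$$\big\|\E(\Xi-\sqrt{-1}\eta)^{-1}-(\mathrm{id}\otimes\tau)(\Xi_{\rm free}-\sqrt{-1}\eta)^{-1}\big\|=o(1).$$
\end{lemma}

\section{The fixed point equation}\label{sec:fixed}

Gaussian integration by parts gives $m_1=m_0'+\Delta m_0$, $m_2=m_0+\Delta m_1$ and $m_2'=2m_1$.

\begin{lemma}[Solutions of \eqref{eq:cavity}]\label{lem:cavity}
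Equation \eqref{eq:cavity} has a positive solution if and only if $\sigma<\sigma_c$. The solution is unique, and
$$\delta_*+\rho\gamma_*=1,\qquad p_*>0,\qquad\psi_*<\psi_c,\qquad(1+\rho)^2\chi<2p_*.$$
\end{lemma}
\begin{proof}
The function $(m_2+\rho m_0)/\sqrt{m_2}$ equals $1/\sigma_c$ at $0$ and tends to infinity. Its derivative has the sign of $m_1m_2+\rho(m_0'm_2-m_0m_1)$. This is affine in $\rho$ and, for $\Delta>0$, positive at $\rho=\pm1$. The first two claims follow.

The identity $\delta_*+\rho\gamma_*=1$ restates \eqref{eq:cavity}. Next, $p_*\delta_*=\delta_*^2-\psi_*=\sigma^2\Delta_*m_1^*>0$. Since $t+\rho\psi_*/t$ increases for $t\ge\sqrt{\psi_*}$, we get $(1+\rho)\sqrt{\psi_*}<1$. Finally, $\chi=\psi_*-\gamma_*^2-\sigma^2\Delta_*m_0'(\Delta_*)$ and $(1+\rho)\gamma_*=1-p_*$. Therefore $(1+\rho)^2\chi<1-(1-p_*)^2<2p_*$.
\end{proof}

For $\psi\ge0$ and $p\in\R$, let $\delta=\delta(\psi,p):=\frac12(p+\sqrt{p^2+4\psi})$, so that $\delta(\delta-p)=\psi$. Define the continuous functions
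\begin{align*}
\Gamma(\psi,p)&:=\Lambda(\psi)-\psi\log\delta+\frac{(\delta-p)^2}2-\frac{(1-p)^2}{2(1+\rho)},\\
H(\psi,p)&:=\delta+\rho(\delta-p)=\frac{1+\rho}2\sqrt{p^2+4\psi}+\frac{1-\rho}2p .
\end{align*}

\begin{lemma}\label{lem:Gamma}
\begin{enumerate}[(i)]
\item For $p\ge0$ we have $\Gamma\le0$. Equality holds only if $\psi<\psi_c$, $p>0$ and $H=1$, or if $\psi\ge\psi_c$ and $p=0$.
\item If $p<0$ and $\rho(1-p)\le1$, then $\Gamma(\psi,p)\le\Gamma(\psi,0)+|p|(\sqrt\psi-\sqrt{\psi_c})_+$. The inequality is strict when $\rho\le0$.
\item If $\rho\le0$ and $\psi>\psi_c$, then $\Lambda(\psi)>\Lambda_0(\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiation gives $(1+\rho)\partial_p\Gamma=1-H$. At $p=\delta_+-\psi/\delta_+$ we have $H=1$ and $\Gamma=\Lambda-\Lambda_0$. By \eqref{eq:Lambda}, $\Gamma(\psi,0)=0$ for $\psi\ge\psi_c$. On $p\ge0$, $H$ increases strictly from $(1+\rho)\sqrt\psi$. This proves (i).

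For (ii), it suffices to show $H\le\max\{1,(1+\rho)\sqrt\psi\}$ on the stated range. As $H$ increases with $\psi$, we may assume $a:=(1+\rho)\sqrt\psi\ge1$. After squaring, $H\le a$ reads $\rho|p|\le a(1-\rho)$. This holds, and it is strict for $\rho\le0$.

For (iii), $H$ is strictly increasing on all of $\R$ and $H(\psi,0)>1$. So the maximum $\Lambda-\Lambda_0$ of $\Gamma(\psi,\cdot)$ exceeds $\Gamma(\psi,0)=0$.
\end{proof}

\section{Counting equilibria}\label{sec:count}

If $\bar x$ is an equilibrium, then $y:=\one+A\bar x$ satisfies $y_+=\bar x\ne0$ and
\begin{equation}\label{eq:hom}
y=b\one+\sigma Xy_+
\end{equation}
with $b=1-\mu\ip\one{\bar x}$. Almost surely all matrices $I-\sigma X_{SS}$ are invertible. Then $b\ne0$, and there are finitely many equilibria, since $y/b$ is determined by the support of $\bar x$. Dividing by $|b|$, we may assume $b=\pm1$.

For $y\in\R^N$ with $x:=y_+\ne0$, put
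$$S:=\{i:y_i>0\},\qquad\psi(y):=\frac{\sigma^2|S|}N,\qquad s(y):=\sigma\|x\|,\qquad p(y):=\frac{b\ip\one x}{\|x\|^2}.$$
Let $\Prob_y$ be the law of $X$ conditioned on \eqref{eq:hom}. It does not change when $y$ and $b$ are multiplied by the same positive number. If \eqref{eq:hom} holds, then
\begin{equation}\label{eq:p}
1-p(y)=\sigma\ip x{Xx}/\|x\|^2 .
\end{equation}

\subsection{The first moment}

Fix $b=\pm1$. Round $p(y)$ toward zero to a point $p\in\mathbb Z/N$, and round $s(y)$ up to a point $s\in e^{\mathbb Z/N}$. A \emph{cell} $\mathcal C$ is the set of $y$ with given values of $\psi=\psi(y)$, $p$ and $s$. With $\Delta:=b/s$ and $\delta:=\delta(\psi,p)$, let $\nu_{\mathcal C}$ be the law of a vector whose coordinates are iid copies of
$$\frac s\delta(\Delta+Z)_+-s(\Delta+Z)_- .$$
On the event $\|X\|\le5$, solutions have $|p|\le1+5\sigma$ by \eqref{eq:p}. If $b=1$, then $\|x-\one\|\le5\sigma\|x\|$, so $\Delta\le5+1/\sigma$. If $b=-1$, then some coordinate of $\sigma Xx$ exceeds $1$, so $|\Delta|\le5\sqrt N$. We consider only cells that obey these bounds.

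\begin{lemma}[First moment bound]\label{lem:KR}
Almost surely, no solution of \eqref{eq:hom} has a zero coordinate. Let $\eps>0$, and let $\mathcal B$ be a Borel set of pairs $(y,X)$. For $N$ large, the probability that $\|X\|\le5$ and \eqref{eq:hom} has a solution with $y_+\ne0$ and $(y,X)\in\mathcal B$ is at most
$$e^{-N}+e^{\eps N}\sup_{\mathcal C}\;e^{N\Gamma(\psi,p)/\sigma^2}\int_{\mathcal C}\Prob_y\big((y,X)\in\mathcal B\big)\,d\nu_{\mathcal C}(y).$$
\end{lemma}
\begin{proof}
Fix $S\ne\emptyset$ and write $My:=y-\sigma Xy_S$. For a test function $\Psi$ and a probability density $k$,
$$\int\Psi(M^{-1}v,X)k(v)\,dv=\int\Psi(y,X)k(My)|\det M|\,dy.$$
Take expectations, condition on $My$, and let $k$ concentrate at $b\one$. This shows that $bM^{-1}\one$ has a density, which gives the first claim. Summing over $S$, we obtain the Kac--Rice formula
$$\E\sum_y\Psi(y,X)=\int\E_y\big[|\det(I-\sigma X_{SS})|\,\Psi(y,X)\big]\,\pi(y)\,dy$$
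for Borel $\Psi\ge0$. The sum is over solutions with $y_+\ne0$, and $\pi(y)$ is the density of $\sigma Xx$ at $y-b\one$. The covariance of $\sigma Xx$ is $s(y)^2(I+\rho\,x\otimes x/\|x\|^2)$. Hence
$$\pi(y)=\frac{(2\pi s(y)^2)^{-N/2}}{\sqrt{1+\rho}}\exp\Big(-\frac{N\|y-b\one\|^2}{2s(y)^2}+\frac{N\rho(1-p(y))^2}{2\sigma^2(1+\rho)}\Big).$$
The density of $\nu_{\mathcal C}$ is $\delta^{|S|}(2\pi s^2)^{-N/2}\exp(-N\|\delta y_+-y_--b\one\|^2/2s^2)$, and
$$\|\delta y_+-y_--b\one\|^2-\|y-b\one\|^2=\|x\|^2\big[(\delta-p(y))^2-(1-p(y))^2\big].$$
Rounding costs a bounded factor. So on $\mathcal C$,
$$\pi(y)\,dy\le Ce^{N(\Gamma(\psi,p)-\Lambda(\psi))/\sigma^2}d\nu_{\mathcal C}(y).$$

Since $(I-\sigma X_{SS})x=b\one_S$, the least singular value of this matrix is at most $\sigma/s(y)$. On the event of Lemma \ref{lem:det}, which we include in $\Psi$, its determinant is therefore at most $Cs^{-1}e^{N\Lambda(\psi)/\sigma^2+\eps N/2}$ in absolute value. The sum of $1/s$ over all cells is $N^{O(1)}$, and the lemma follows.
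\end{proof}

\subsection{Typical equilibria}

For $\sigma<\sigma_c$, call $y$ \emph{$\theta$-typical} if $\big||S|/N-m_0^*\big|\le\theta$ and the empirical distribution of $y$ is within $\theta$ of the law of $Y$ in the quadratic Wasserstein distance. For such $y$ we take $b:=1-\mu\ip\one{y_+}$, so that $\Prob_y$ is the law of $X$ given that $y=\one+Ay_+$. Up to errors $o_\theta(1)$,
$$b=s_*\Delta_*,\qquad s(y)=s_*,\qquad p(y)=p_*,\qquad\psi(y)=\psi_*.$$
Moreover, $\|y_J\|$ is small when $\theta$ and $|J|/N$ are small, and the fraction of indices with $|y_i|\le\kappa$ is at most $C\kappa+o_\theta(1)$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\sigma<\sigma_c$.
\begin{enumerate}[(i)]
\item W.e.h.p., the only solution of \eqref{eq:hom} with $b=-1$ is $y=-\one$.
\item Let $\theta,c>0$, and suppose that $\Prob_y((y,X)\in\mathcal B)=O(e^{-cN})$ uniformly in $\theta$-typical $y$. Then w.e.h.p., for every equilibrium the vector $y=\one+A\bar x$ is $\theta$-typical and $(y,X)\notin\mathcal B$.
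\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\sigma\sqrt{1+\rho}<\sqrt{2/(1+\rho)}$ and $\rho\sqrt{2/(1+\rho)}\le1$. By \eqref{eq:p} and Lemma \ref{lem:norm}(ii), we need only consider cells with $p\le0$ and $\rho(1-p)\le1$.

Put $\phi:=\psi/\sigma^2=|S|/N$ and $t:=1/s$. By Cauchy--Schwarz, $|p|\le e^{1/N}t\sqrt\psi$. As $\psi_c/\sigma^2>1/2$, Lemma \ref{lem:Gamma}(ii) gives
$$\frac{\Gamma(\psi,p)-\Gamma(\psi,0)}{\sigma^2}\le e^{1/N}t\sqrt\phi\,\big(\sqrt\phi-\sqrt{1/2}\big)_+\le\tfrac23t\big(\phi-\tfrac12\big)_+.$$
By log-concavity, $m_0(-t)\le\frac12e^{-t\sqrt{2/\pi}}$, so $m_0(-t)/m_0(t)\le e^{-2t/3}$. Also $m_0(t)m_0(-t)\le1/4$. For $\phi\ge1/2$ it follows that
$$\nu_{\mathcal C}(\mathcal C)\le\binom N{\phi N}m_0(-t)^{\phi N}m_0(t)^{(1-\phi)N}\le e^{-2N(\phi-\frac12)^2-\frac23tN(\phi-\frac12)}.$$
Thus, for every $\phi$,
$$\tfrac1N\log\big(e^{N\Gamma(\psi,p)/\sigma^2}\nu_{\mathcal C}(\mathcal C)\big)\le\Gamma(\psi,0)/\sigma^2-2(\phi-\tfrac12)_+^2.$$
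The right side is continuous in $\phi\in[0,1]$, and it is negative by Lemma \ref{lem:Gamma}(i). Apply Lemma \ref{lem:KR}.

(ii) First let $\mu=0$, so that $b=1$ and $\Gamma\le0$. Hoeffding's inequality for $|S|$, and concentration of $\|(\Delta\one+g)_+\|$ for a standard Gaussian vector $g$, give
\begin{equation}\label{eq:R}
\nu_{\mathcal C}(\mathcal C)\le e^{-cNR^2+o(N)},\qquad R:=|\psi-\sigma^2m_0(\Delta)|+\big|\delta-\sigma\sqrt{m_2(\Delta)}\big|.
\end{equation}
The triples $(\psi,p,\Delta)$ lie in a compact set with $p,\Delta\ge0$. Suppose $\Gamma=R=0$ at a point of this set. Then $p\delta=\delta^2-\psi=\sigma^2\Delta m_1(\Delta)$, and Lemma \ref{lem:Gamma}(i) leaves two possibilities:
\begin{itemize}
\item $\Delta=0$ and $\psi=\sigma^2/2\ge\psi_c$, which requires $\sigma\ge\sigma_c$;
\item $\Delta>0$ and $H=1$, which is \eqref{eq:cavity} and requires $\sigma<\sigma_c$.
\end{itemize}
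So $(\psi_*,p_*,\Delta_*)$ is the only such point, and cells outside any fixed neighborhood of it contribute an exponentially small amount to the supremum in Lemma \ref{lem:KR}. Inside a small neighborhood, $y$ is $\theta$-typical w.e.h.p.\ under $\nu_{\mathcal C}$, by concentration. Apply Lemma \ref{lem:KR} to the union of $\mathcal B$ and the set where $y$ is not $\theta$-typical.

Now let $\mu>0$. By (i), the equilibria correspond bijectively to the solutions $y^0$ of \eqref{eq:hom} with $b=1$, through $y=y^0/(1+\mu\ip\one{y^0_+})$. This map preserves $\Prob_y$. It sends vectors that are sufficiently typical for $\mu=0$ to $\theta$-typical vectors. The claim follows from the case $\mu=0$.
\end{proof}

\begin{lemma}\label{lem:above}
Let $\sigma>\sigma_c$. Then Theorem \ref{thm:above}(i) holds. If $\rho\le0$, there is $c>0$ such that w.e.h.p.\ all solutions of \eqref{eq:hom} with $b=\pm1$ and $y_+\ne0$ have $\psi(y)\ge\psi_c+c$.
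\end{lemma}
\begin{proof}
For $b=1$, the preceding proof shows that $\Gamma=R=0$ only when $\Delta=0$ and $\psi=\sigma^2/2>\psi_c$. By compactness and Lemma \ref{lem:KR}, w.e.h.p.\ all solutions have parameters near this point. This gives both claims for $b=1$.

For $b=-1$ and $\rho\le0$, the bound \eqref{eq:R} still holds, and we let $\Delta$ range over $[-\infty,0]$. If $\psi\le\psi_c$, then $\Gamma\le0$ by Lemma \ref{lem:Gamma}, with equality only at $p=0$, $\psi=\psi_c$. At that point $R=0$ would force $\Delta=0$ and $\psi=\sigma^2/2$, a contradiction. So $\Gamma/\sigma^2-cR^2$ is negative for $\psi\le\psi_c$. By compactness it stays negative for slightly larger $\psi$.
\end{proof}

\section{Isotropic limit law}\label{sec:iso}

\subsection{The unconditioned matrix}

Fix $c_0>0$. Let $F$ be a deterministic diagonal matrix and let $\omega\in\mathbb C$. We call $(F,\omega)$ \emph{admissible} if $K:=F(I-\rho\omega F)^{-1}$ satisfies
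$$\omega=\sigma^2\tr_NK,\qquad\sigma^2\tr_N|K|^2\le1-c_0,\qquad\|F\|,\|K\|\le1/c_0 .$$
For an $N\times N$ matrix $M$, put
$$\mathcal L(M):=\begin{pmatrix}I&-F\\-M&I\end{pmatrix}.$$

\begin{lemma}[Isotropic limit law]\label{lem:iso}
Fix $\eps>0$. Uniformly in admissible pairs and deterministic unit vectors $u,v$, w.e.h.p.
$$\|\mathcal L(\sigma X)^{-1}\|\le C,\qquad\big|\ip u{(\mathcal L(\sigma X)^{-1}-\mathcal L(\rho\omega I)^{-1})v}\big|\le\eps.$$
\end{lemma}
\begin{proof}
Write $\sigma X=\sum_ag_aX_a$ with $g_a$ iid standard Gaussian. Let $l_a$ be the creation operators on the full Fock space. The free model of $\sigma X$ is $\mathsf L+\mathsf L'$, where $\mathsf L:=\sum_aX_a\otimes l_a$ and $\mathsf L':=\sum_aX_a\otimes l_a^*$. For a deterministic matrix $B$,
$$\mathsf L'B\mathsf L=\sigma^2\Big(\rho\tr_NB+\frac{B^{\mathrm T}}N\Big),\qquad\mathsf L^*B\mathsf L=\mathsf L'B\mathsf L'^*=\sigma^2\Big(\tr_NB+\frac{\rho B^{\mathrm T}}N\Big).$$
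Hence $\|K\mathsf L\|^2$ and $\|\mathsf L'K\|^2$ are at most $1-c_0+O(1/N)$, and
$$(I-K\mathsf L')(I-K\mathsf L)=(I-\rho\omega F)^{-1}\big(I-F(\mathsf L+\mathsf L')\big)+O(1/N).$$
It follows that $I-F(\mathsf L+\mathsf L')$ has the bounded inverse
$$\mathsf R=(I-K\mathsf L)^{-1}(I-K\mathsf L')^{-1}(I-\rho\omega F)^{-1}+O(1/N).$$
Since $\mathsf L'$ kills the vacuum, the vacuum expectations of $\mathsf R$ and $(\mathsf L+\mathsf L')\mathsf R$ are $(I-\rho\omega F)^{-1}$ and $\rho\omega(I-\rho\omega F)^{-1}$, up to $O(1/N)$. By the block inversion formula, $\mathcal L(\mathsf L+\mathsf L')^{-1}$ is bounded and has vacuum expectation $\mathcal L(\rho\omega I)^{-1}+O(1/N)$.

Apply Lemma \ref{lem:free} to the Hermitization of $\mathcal L(\sigma X)$. The inclusion of spectra gives the norm bound. On that event the inverse is within $C\eta$ of the resolvent at $\sqrt{-1}\eta$. Bilinear forms of this resolvent concentrate, and Lemma \ref{lem:free} identifies their means. Take $\eta$ small.
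\end{proof}

\subsection{The conditioned matrix}

In the rest of this section $\sigma<\sigma_c$, and $y$ is $\theta$-typical with $\theta$ small. Put $x:=y_+$, $e:=x/\|x\|$ and $P:=I-e\otimes e$. Under $\Prob_y$ the vector $a:=\sigma PXe=P(y-b\one)/\|x\|$ is deterministic, and
\begin{equation}\label{eq:a}
a_S=p(y)e-\frac b{\|x\|}\one_S,\qquad\|a_S\|^2=\chi+o_\theta(1).
\end{equation}
By Lemma \ref{lem:cond}(i) and \eqref{eq:p}, we may write
\begin{gather*}
A=\sigma PX'P+B+\sigma\sqrt{1-\rho^2}\,e\otimes Pg,\\
B:=(1-p(y))\,e\otimes e+a\otimes e+\rho\,e\otimes a-\mu\,\one\otimes\one .
\end{gather*}
In particular, $\|A\|\le C$ w.e.h.p. Define $\hat A:=\rho\omega P+B$.

\begin{lemma}\label{lem:condiso}
Fix $\eps>0$, an admissible pair $(F,\omega)$ and unit vectors $u,v$. Under $\Prob_y$, w.e.h.p.
$$\Big|\frac{\det(I-FA)}{\det(I-\sigma FX')}-\frac{\det(I-F\hat A)}{\det(I-\rho\omega F)}\Big|\le\eps.$$
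If $\|(I-F\hat A)^{-1}\|=O(1)$, then w.e.h.p.\ also $\|(I-FA)^{-1}\|=O(1)$ and
$$\big|\ip u{A(I-FA)^{-1}v}-\ip u{\hat A(I-F\hat A)^{-1}v}\big|\le\eps .$$
The estimates are uniform in $y,F,\omega,u,v$.
\end{lemma}
\begin{proof}
We first omit the term containing $g$. For a bounded matrix $M$, consider the map
$$\mathcal M(M):(w,w',\alpha)\longmapsto\big((I-FB)(w+\alpha e)-FPw',\;w'-Mw,\;\ip ew\big).$$
Put $Q:=I-F(PMP+B)$. Elimination shows that $\det\mathcal M(M)=-\det Q$, and that $\mathcal M(M)$ has a bounded inverse if and only if $Q$ does. The preimage of $(v,0,0)$ is $(Pz,MPz,\ip ez)$, where $z=Q^{-1}v$.

Now $\mathcal M(M)=(\mathcal L(M)\oplus1)+R_1R_2$. Here $R_1$ has $O(1)$ columns, and $R_1,R_2$ are bounded, deterministic and independent of $M$. With $\mathcal N:=\mathcal L(M)^{-1}\oplus1$, the identities of Sylvester and Woodbury give
$$\frac{\det\mathcal M}{\det\mathcal L}=\det(I+R_2\mathcal NR_1),\qquad\mathcal M^{-1}=\mathcal N-\mathcal NR_1(I+R_2\mathcal NR_1)^{-1}R_2\mathcal N .$$
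If $\mathcal M$ has a bounded inverse, so does $I+R_2\mathcal NR_1$, namely $I-R_2\mathcal M^{-1}R_1$. All quantities of interest are thus expressed through finitely many bilinear forms of $\mathcal N$. Lemma \ref{lem:iso} compares their values at $M=\sigma X'$ and at $M=\rho\omega I$.

The term containing $g$ adds a deterministic column to $R_1$ and the row $Pg$ to $R_2$. W.e.h.p.\ this row is bounded, and its product with any given bounded vector independent of $g$ is as small as we like. So it does not affect the conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outliers}, assuming Theorem \ref{thm:main}(i)]
Write $\psi=\psi(y)$. The map $z=\lambda+\rho\psi/\lambda$ is conformal from $\{|\lambda|>\sqrt\psi\}$ onto the complement of $\sqrt\psi\,\mathcal E_\rho$. Take $F=z^{-1}\diag(\one_S)$ and $\omega=\psi/\lambda$. Then $K=\lambda^{-1}\diag(\one_S)$, and the pair is admissible, uniformly for $z$ in a compact subset of that complement.

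By \eqref{eq:a}, $z-\hat A_{SS}$ acts as $\lambda$ on the orthogonal complement of $e$ and $a_S$. In the basis $e$, $a_S/\|a_S\|$ it equals, up to $o_\theta(1)$,
$$\begin{pmatrix}z-1+p_*+\tilde\mu p_*^2&-(\rho+\tilde\mu p_*)\sqrt\chi\\-(1+\tilde\mu p_*)\sqrt\chi&\lambda+\tilde\mu\chi\end{pmatrix}.$$
By Lemma \ref{lem:condiso}, $\det(z-A_{SS})/\det(z-\sigma X'_{SS})$ is w.e.h.p.\ within $\eps+o_\theta(1)$ of $q(\lambda)/\lambda^2$. The norm bound of Lemma \ref{lem:iso} and a finite net show that the denominator has no zeros on the compact set, and that the approximation is uniform there. As $\|A\|\le C$, the result follows from Rouch\'e's theorem, Lemma \ref{lem:transfer} and the Borel--Cantelli lemma.
\end{proof}

\subsection{Stability}

For $\Re\lambda\ge0$ and a set of indices $J$, let $F_{\lambda,J}$ be diagonal, with entries $x_i/(\lambda+x_i)$ for $i\in S\setminus J$ and zero elsewhere. Each entry $f$ satisfies $|f|^2\le\Re f$.

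\begin{lemma}\label{lem:stable}
There are $\theta,\beta,C>0$ such that, uniformly in $\theta$-typical $y$, the following holds w.e.h.p.\ under $\Prob_y$. For all $\Re\lambda\ge0$, all $|J|\le\beta N$ and all $\xi$ supported on $J$,
\begin{equation}\label{eq:stable}
\|(I-F_{\lambda,J}A)^{-1}\|\le C,\qquad\Re\ip\xi{A(I-F_{\lambda,J}A)^{-1}\xi}\le\tfrac34\|\xi\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $F=F_{\lambda,J}$, and write $\psi=\psi(y)\le\psi_c-c$. We first find $\omega$ with $(F,\omega)$ admissible and $\rho\Re\omega\le1/2$. The nonzero entries of $K$ are $1/(f^{-1}-\rho\omega)$, where $\Re f^{-1}\ge1$. Put $T:=\sigma^2\tr_N|K|^2$.

Let $\rho\ge0$. On the disk $|\omega|\le\psi/\delta_+$ we have $\|K\|\le1/\delta_+$. So $\omega\mapsto\sigma^2\tr_NK$ maps the disk into itself and has a fixed point. There $T\le\psi/\delta_+^2\le1-c$ and $\rho|\omega|\le1-\delta_+\le1/2$.

Let $\rho<0$. On the half disk $\Re\omega\ge0$, $|\omega|\le\psi$ we have $\|K\|\le1$ and $\Re K\ge0$, so again there is a fixed point. It satisfies $T(1-\rho\Re\omega)\le\Re\omega\le\sqrt{\psi T}$. Hence $\sqrt T(1-\rho\sqrt{\psi T})\le\sqrt\psi$. Since $(1+\rho)\sqrt\psi\le1-c$, this forces $T\le1-c'$.

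Next let $u=\alpha e+u'$ be supported on $S$, with $u'\perp e$. As $\mu\ge0$,
$$\Re\ip u{(I-\hat A)u}\ge p(y)|\alpha|^2+\tfrac12\|u'\|^2-(1+\rho)\|a_S\|\,|\alpha|\,\|u'\|\ge c\|u\|^2,$$
by \eqref{eq:a} and the last inequality of Lemma \ref{lem:cavity}. If $(I-F\hat A)(r+u)=r$, then $u=Fv$ with $v=\hat A(r+u)$. Thus $u$ is supported on $S$, and
$$\|u\|^2\le\Re\ip uv\le C\|u\|\|r\|+(1-c)\|u\|^2 .$$
Therefore $\|(I-F\hat A)^{-1}\|\le C$.

Let $\xi$ be a unit vector supported on $J$. Then $F\xi=0$, and $\|\hat A\xi-\rho\omega\xi\|$ is at most $C(\|e_J\|+\|a_J\|+\|\one_J\|)$. This is small when $\theta$ and $\beta$ are, and then $\Re\ip\xi{\hat A(I-F\hat A)^{-1}\xi}\le0.6$. By Lemma \ref{lem:condiso}, \eqref{eq:stable} holds for this choice of $\lambda,J,\xi$ with $0.7$ in place of $3/4$. The failure probability is $O(e^{-cN})$, with $c$ independent of $\beta$.

It remains to take a union bound. Each entry of $F_{\lambda,J}$ is Lipschitz in $\log\lambda$, and is within $O(\eps)$ of $0$ or $1$ unless $\eps\le|\lambda|/x_i\le1/\eps$. So for each $J$ these matrices have an $\eps$-net of size $O(N)$. If $\beta$ is small, there are fewer than $e^{cN/2}$ choices of $J$ and of $\xi$ in an $\eps$-net. For small $\eps$, the resolvent identity extends the bounds from the nets.
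\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except part (ii)]
By Lemmas \ref{lem:transfer} and \ref{lem:stable}, w.e.h.p.\ every equilibrium is $\theta$-typical and satisfies \eqref{eq:stable}. The Jacobian is block triangular. Its eigenvalues are the numbers $y_i<0$ for $i\notin S$, and those of $\diag(\bar x)(A_{SS}-I)$. On $S$,
\begin{equation}\label{eq:jac}
\lambda-\diag(\bar x)(A_{SS}-I)=(\lambda+\diag(\bar x))(I-F_{\lambda,\emptyset}A_{SS}).
\end{equation}
So every equilibrium is stable.

The map $y\mapsto y-\sigma Xy_+$ is continuous and positively homogeneous, and almost surely it vanishes only at $0$. Hence it is proper. Its Brouwer degree is the sum of $\operatorname{sign}\det(I-\sigma X_{SS})$ over the solutions of \eqref{eq:hom}, for either value $b=\pm1$. For $b=-1$ the sum is $1$, by Lemma \ref{lem:transfer}(i). For $b=1$ every term is $+1$, by stability in the case $\mu=0$. So there is exactly one solution with $b=1$, and hence exactly one equilibrium for every $\mu\ge0$.

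As $\theta$ can be taken arbitrarily small, the last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\section{Convergence of the dynamics}\label{sec:dyn}

Let $\sigma<\sigma_c$, and suppose $y=\one+Ay_+$ is $\theta$-typical. Write $\bar x:=y_+$, $\bar w:=y_-$, $u(t):=x(t)-\bar x$ and $v(t):=Au(t)$. Then $\dot x_i=x_i(v_i-u_i-\bar w_i)$, and
\begin{equation}\label{eq:Vdot}
\dot V_i=u_iv_i-u_i^2-x_i\bar w_i\le\tfrac12v_i^2-\tfrac12u_i^2-x_i\bar w_i .
\end{equation}

\subsection{The basin of attraction}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We may assume \eqref{eq:stable} and $\|A\|\le C$. Choose $\kappa>0$, and $\theta$ small, so that at most $\beta N/2$ indices have $|y_i|\le\kappa$. Small constants $\zeta,\eps_1,\eps_0$ will be chosen in that order. Write $|\cdot|_T$ and $\|\cdot\|_T$ for the $L^2[0,T]$ norms of scalar and vector functions. Let $T$ be any time with $\|u\|_T^2\le\eps_1$.

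Put $E_i:=V_i(0)+|v_i|_T^2$. By \eqref{eq:Vdot}, each of $\sup_{[0,T]}V_i$, $\frac12|u_i|_T^2$ and $\int_0^Tx_i\bar w_i\,dt$ is at most $E_i$. Let
$$J:=\{i:|y_i|\le\kappa\text{ or }E_i>\kappa\zeta^2\}.$$
The average of the $E_i$ is at most $\eps_0+C\eps_1$, so $|J|\le\beta N$. Let $k_i(t):=\bar x_ie^{-\bar x_it}$ for $i\in S\setminus J$, and $k_i:=0$ otherwise. The diagonal kernel $k$ has Laplace transform $F_{\lambda,J}$. Define $d$ on $[0,T]$ by
$$u=k*Au+u_J+d.$$

For $i\in J$ we have $d_i=0$. For $i\notin S\cup J$ we have $d_i=x_i=V_i\le\zeta^2\bar w_i$, so $|d_i|_T^2\le\zeta^2E_i$. For $i\in S\setminus J$ we have $V_i\le\zeta^2\bar x_i$. This gives $|x_i/\bar x_i-1|\le2\zeta$ and $u_i(0)^2\le4\bar x_iV_i(0)$. Also
$$\dot u_i=\bar x_i(v_i-u_i+r_i),\qquad r_i:=(x_i/\bar x_i-1)(v_i-u_i).$$
Thus $d_i=k_i*r_i+u_i(0)e^{-\bar x_it}$, and $|d_i|_T^2\le C\zeta^2E_i+CV_i(0)$. Summing over $i$,
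\begin{equation}\label{eq:d}
\|d\|_T^2\le C\zeta^2\|u\|_T^2+CV(0).
\end{equation}

Extend $u_J$ and $d$ by zero after time $T$, and solve $\tilde u=k*A\tilde u+u_J+d$ on $[0,\infty)$. Then $\tilde u=u$ on $[0,T]$. The Laplace transform of $\tilde u$ is $(I-F_{\lambda,J}A)^{-1}$ applied to that of $u_J+d$. By \eqref{eq:stable} and Plancherel's theorem,
$$\|u\|_T\le C(\|u_J\|_T+\|d\|_T),\qquad\int_0^T\ip{u_J}v\,dt\le\tfrac34\|u_J\|_T^2+C\|u_J\|_T\|d\|_T .$$
On the other hand, summing \eqref{eq:Vdot} over $J$ gives $\|u_J\|_T^2\le V(0)+\int_0^T\ip{u_J}v\,dt$. Hence $\|u\|_T^2\le CV(0)+C\|d\|_T^2$. For $\zeta$ small, \eqref{eq:d} yields $\|u\|_T^2\le C'V(0)$.

Take $\eps_0<\eps_1/C'$. By continuity, $\|u\|_T^2$ never reaches $\eps_1$. Then each $V_i$ is bounded, so the solution is bounded and global, and $\dot u$ is bounded. Since $u\in L^2[0,\infty)$, we conclude that $u(t)\to0$.
\end{proof}

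\subsection{A Lyapunov inequality}

A \emph{query space} is the span $\mathcal K$ of $\bar x$ and at most $N^{0.95}$ further vectors, each of which is a function of the images under $A$ of the preceding ones.

\begin{lemma}\label{lem:lyap}
Assume $\rho\le0$ or $m_2^*>(1+\rho^2)m_0^*$. There is $c>0$ such that for each $\eps>0$ there is $\theta>0$ with the following property. For every $\theta$-typical $y$ and every query space $\mathcal K$, w.e.h.p.\ under $\Prob_y$,
$$\ip u{Au}-\|u\|^2-\ip x{\bar w}\le-c\|u\|^2+\eps$$
for all $x=\bar x+u\ge0$ with $\dist(x,\mathcal K)\le(1+\|x\|)/N$.
\end{lemma}
\begin{proof}
Let $e_0:=\bar x/\|\bar x\|,e_1,\dots,e_n$ be the Gram--Schmidt basis of $\mathcal K$, padded so that $n$ is deterministic. Take $g_1,\dots,g_n$ from Lemma \ref{lem:cond}(ii), and put
$$h:=\delta_*\bar x-\bar w,\qquad g_0:=(h-b\one)/s(y).$$
The empirical distribution of $g_0$ is within $o_\theta(1)$ of the standard Gaussian law, and $\ip{e_0}{g_0}=\gamma_*/\sigma+o_\theta(1)$. By \eqref{eq:hom} and Lemma \ref{lem:cavity}, $Xe_0=g_0+\rho\gamma_*e_0/\sigma$. Define a linear map $\ell$ by $\ell e_k:=g_k$ and $\ell:=0$ on $\mathcal K^\perp$. Then $h=b\one+\sigma\ell\bar x$.

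Fix a small $\eps'>0$. The numbers $\ip{e_j}{g_k}$ with $k\ge1$ and $j\le k$ are independent Gaussians of variance $1/N$. As $n=o(N)$, the triangular matrix they form has norm at most $\eps'$ w.e.h.p. For $\theta$ small, Lemma \ref{lem:cond}(ii) now gives, for all $u\in\mathcal K$,
\begin{align}
\ip u{Xu}&=(1+\rho)\ip u{\ell u}+O(\eps'\|u\|^2),\label{eq:q1}\\
\ip{\bar x}{\ell u}&=(\gamma_*/\sigma)\ip{\bar x}u+O(\eps'\|u\|).\label{eq:q2}
\end{align}
Let $f(t):=\E(b+\sqrt tZ)_+^2$. W.e.h.p.\ $\|\ell\|\le C$ and, for all $z\in\mathcal K$,
\begin{equation}\label{eq:q3}
\|(b\one+\ell z)_+\|^2=f(\|z\|^2)+O(\eps'(1+\|z\|^2)).
\end{equation}
Indeed, for fixed coordinates of $z$ in the basis $(e_k)$, this follows from concentration in the independent vectors $g_1,\dots,g_n$. The expression is homogeneous in $(b,z)$, and the unit sphere of these $n+2$ parameters has an $\eps'$-net of size $e^{O(n)}$. The same estimates hold, with errors $O(\eps'(1+\|u\|^2))$, for the vectors $u$ in the statement.

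For $x_i\ge0$ and any real $t_i$, we have $x_i(h_i+t_i)-\frac{\delta_*}2x_i^2\le\frac1{2\delta_*}(h_i+t_i)_+^2$. This rearranges to
$$u_it_i\le x_i\bar w_i+\frac{\delta_*}2u_i^2+\frac{(h_i+t_i)_+^2-(h_i)_+^2}{2\delta_*}-\bar x_it_i .$$
Take $t=r\ell u$ for a constant $r>0$, and average over $i$. Since $b>0$, the derivative $f'(t)=m_0(b/\sqrt t)$ is decreasing, so $f$ is concave. By \eqref{eq:q3}, up to an error $O(\eps'(1+\|u\|^2))$,
$$\|(h+r\ell u)_+\|^2-\|h_+\|^2\le m_0^*\big(2\sigma r\ip{\bar x}u+r^2\|u\|^2\big).$$
As $\sigma m_0^*/\delta_*=\gamma_*/\sigma$, the linear term cancels against \eqref{eq:q2}. With the same error,
$$r\ip u{\ell u}\le\ip x{\bar w}+\Big(\frac{\delta_*}2+\frac{m_0^*r^2}{2\delta_*}\Big)\|u\|^2 .$$
Put $\alpha:=\min\{1,\delta_*\}$ and $r:=\sigma(1+\rho)\delta_*/\alpha$, and multiply by $\alpha/\delta_*\le1$. Using \eqref{eq:q1} and $\mu\ge0$, we obtain
$$\ip u{Au}\le\ip x{\bar w}+\frac12\Big(\alpha+\frac{(1+\rho)^2\psi_*}\alpha\Big)\|u\|^2+O(\eps'(1+\|u\|^2)).$$
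If $\rho\le0$, then $\alpha=1$, and the coefficient of $\|u\|^2$ is less than $1$ because $\psi_*<\psi_c$. If $\rho>0$, then $\alpha=\delta_*$, and the coefficient is $\frac12(1+(1+\rho+\rho^2)\gamma_*)$. Since $\gamma_*=m_0^*/(m_2^*+\rho m_0^*)$, it is less than $1$ by assumption.
\end{proof}

The next lemma is deterministic. We prove it in Appendix \ref{app:sim}.

\begin{lemma}[Approximation of the solution]\label{lem:sim}
Fix $T,L>0$, and let $N$ be large. For each $x(0)$ there is a query space $\mathcal K$ with the following property. If parts (i) and (iv) of Lemma \ref{lem:norm} hold, $t_1\le T$ and $\int_0^{t_1}\|x\|^2dt\le L$, then $\dist(x(t),\mathcal K)\le(1+\|x(t)\|)/N$ for all $t\le t_1$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:dyn}}

By Theorem \ref{thm:main}(ii), it suffices to find a time at which $V\le\eps_0$. By Lemma \ref{lem:transfer} we may work under $\Prob_y$, with $\theta$ as small as we like, on the event of Lemma \ref{lem:norm}. We use the bound
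\begin{equation}\label{eq:Vbound}
V_i\le x_i+\bar x_i|\log x_i|+\bar x_i^2 .
\end{equation}
In particular $V(0)\le C$.

Fix $T$, and apply Lemma \ref{lem:lyap} with $\eps=1/T$. By Lemma \ref{lem:sim} and \eqref{eq:Vdot}, $\dot V\le-c\|u\|^2+1/T$ on $[0,T]$ for as long as $\int\|x\|^2dt\le L$. Up to that time $\int\|u\|^2dt\le C_1$, where $C_1$ depends on neither $T$ nor $L$. For $L$ large the restriction is therefore never reached. The solution cannot blow up while $\int\|x\|dt$ is finite, so
\begin{equation}\label{eq:L2}
\int_0^T\|u\|^2dt\le C_1 .
\end{equation}

We claim that for each $t\ge0$ there is a deterministic $t'>t+1$ such that, if $T\ge t'$ and $\theta$ is small,
\begin{equation}\label{eq:min}
\frac1N\sum_i\min_{[t,t']}V_i\le\frac{\eps_0}2 .
\end{equation}
Given $\kappa>0$, let $J$ consist of those $i$ with $0<\bar x_i\le2\kappa$ or $\min_{[t,t']}|u_i|>\kappa$. By \eqref{eq:L2},
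$$|J|/N\le C\kappa+o_\theta(1)+\frac{C_1}{\kappa^2(t'-t)}.$$
For $i\notin J$ the minimum in \eqref{eq:min} is at most $\kappa$, because $V_i\le u_i^2/x_i$. For $i\in J$ we use a single time in $[t,t+1]$ at which $\|u\|^2\le C_1$. Integrating \eqref{eq:LV} shows that $\|\log x\|\le C(1+t)$ at that time. By \eqref{eq:Vbound}, the indices in $J$ contribute at most $C(1+t)(\|\one_J\|+\|\bar x_J\|)$. Taking $\kappa$ small, and then $t'$ large, proves \eqref{eq:min}.

Put $t_0:=0$ and $t_{k+1}:=t_k'$, and take $T:=t_n$ for a large constant $n$. By \eqref{eq:L2}, one of the intervals $[t_k,t_{k+1}]$ has $\int\|v\|^2dt\le CC_1/n\le\eps_0$. Then \eqref{eq:Vdot} and \eqref{eq:min} give $V(x(t_{k+1}))\le\eps_0$, as required.

Finally let $\rho=1$, so that $\sigma\sqrt2<1$. By Lemma \ref{lem:norm}(ii), the function $\frac12\ip x{(I-A)x}-\ip\one x$ is coercive on $\{x\ge0\}$. Its derivative along \eqref{eq:LV} is $-\frac1N\sum_ix_i(1-x_i+(Ax)_i)^2$. Almost surely there are finitely many rest points, so every solution converges by LaSalle's principle. The limit is an equilibrium, and hence equals $\bar x$. \qed

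\section{Instability above the threshold}\label{sec:unstable}

It remains to prove Theorem \ref{thm:above}(ii), so let $\rho\le0$ and $\sigma>\sigma_c$. For a solution $y$ of \eqref{eq:hom}, put $e:=y_+/\|y_+\|$. In this section matrices act on $\R^S$. A positive multiple of $\mathcal J:=\diag(e)(A_{SS}-I)$ is a diagonal block of the Jacobian at the corresponding equilibrium. By Lemma \ref{lem:above} we may assume $\psi:=\psi(y)\ge\psi_c+c$. Lemma \ref{lem:Gamma}(iii) then gives $c_1>0$ with
$$\Lambda(\psi)-\Lambda_0(\psi)\ge4c_1\sigma^2 .$$

Fix $L\ge1$ with $L\ge1+\Gamma/\sigma^2$ on all cells. Let $\theta>0$ be a small constant, chosen in Step 2. For $\kappa$ small, the $y\in\mathcal C$ having more than $\theta N$ indices with $0<e_i<\kappa$ form a set of $\nu_{\mathcal C}$-measure at most $2^N(C\kappa)^{\theta N}\le e^{-LN}$. Fix any other $y$. Let $\mathcal A$ be the event that Lemma \ref{lem:norm}(i) and (iii) hold, with a small $\eps$, and that $\mathcal J$ has no eigenvalue with positive real part. By Lemma \ref{lem:KR}, it suffices to show that $\Prob_y(\mathcal A)=O(e^{-LN})$. We discard events of this probability without comment.

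Put
$$F_\lambda:=\diag\Big(\frac{e_i}{\lambda+e_i}\Big)_{i\in S},\qquad Q_\lambda:=I-F_\lambda A_{SS},\qquad U(\lambda):=\frac1N\log|\det Q_\lambda|.$$
By Lemma \ref{lem:cond}(i), $A$ differs by a matrix of bounded rank from $\sigma X'$, where $X'$ is unconditioned. We may assume $\|X'\|\le C$.

\smallskip
\emph{Step 1: on $\mathcal A$, we have $U(\lambda)\le\Lambda_0(\psi)/\sigma^2+c_1$ for $\lambda\in[\theta\kappa/2,\theta\kappa]$.}
Let $W$ be a fixed typical realization of the elliptic matrix with correlation $-1$. It is antisymmetric. Define $U_0$ in the same way as $U$, with $A_0:=\sigma\sqrt{|\rho|}\,W$ in place of $A$.

For large real $\lambda$, at most $N/\lambda$ entries of $F_\lambda$ exceed $\lambda^{-1/2}$. Lemma \ref{lem:norm}(iii) then gives $\|(F_\lambda A_{SS})^2\|\le1/2$. Hence $U(\lambda)=-\sum_k\frac1k\tr_N(F_\lambda A_{SS})^k$, and likewise for $U_0$. By Wick's formula, the mean of each term depends to leading order only on $F_\lambda$ and on the covariance of mirrored entries, which is the same for $\sigma X'$ and $A_0$. On sets of bounded norm each term is an $O(1/N)$-Lipschitz function of the Gaussian variables, so it concentrates at speed $N^2$. Thus $U-U_0$ is as small as we like at any finite set of large real $\lambda$.

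On $\mathcal A$, the function $U$ is harmonic and bounded above in $\{\Re\lambda>0\}$, by \eqref{eq:jac}. So is $U_0$. Indeed $\Re\ip u{A_0u}=0$, so the argument of Lemma \ref{lem:stable} gives $\|(I-FA_0)^{-1}\|\le C$ whenever $F$ is diagonal with $|f|^2\le\Re f$ for each entry. By Harnack's principle the functions $U$ and $U_0$ lie in a normal family. By real analyticity on $(0,\infty)$, it follows that $|U-U_0|\le c_1/2$ on $[\theta\kappa/2,\theta\kappa]$.

On this interval $\tr_N|I-F_\lambda|\le2\theta$, so $U_0(\lambda)=U_0(0)+O(\theta)$. The semicircle law for $\sqrt{-1}\,W_{SS}$ gives $U_0(0)=\Lambda_0(\psi)/\sigma^2+o(1)$. This completes Step 1.

\smallskip
\emph{Step 2: there is $c_2>0$ such that, for each fixed $\lambda$ in this interval, $M_\lambda:=F_\lambda^{-1}-A_{SS}$ satisfies $\mathsf s_1(M_\lambda)\le e^{-c_2N}$ on $\mathcal A$.}
The matrix $X$ is the sum of an antisymmetric Gaussian matrix and an independent matrix $\sqrt{1+\rho}\,G$, where $G$ has iid $N(0,1/N)$ entries. Conditioning on $Xe$ does not affect $GP$, where $P:=I-e\otimes e$. So under $\Prob_y$ we may write $A=A_1+\sigma\sqrt{1+\rho}\,GP$, with $G$ independent of $A_1$.

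We use Szarek's bound \cite{Sz}, together with the real version \cite{BGKS} of \'Sniady's comparison theorem. For $|S|\ge cN$, any real deterministic $M$, and $0<t\le1$, they give
$$\Prob\big(\mathsf s_j(M+G_{SS})\le c\,tj/N\big)\le t^{j^2}.$$
Take $t=e^{-2LN/j^2}$. By interlacing and the identity $Q_\lambda^{-1}=I+M_\lambda^{-1}A_{SS}$, we get $\mathsf s_{j+1}(Q_\lambda)\ge c(j/N)e^{-2LN/j^2}$ for all $j$. Therefore
$$\sum_{j>j_0}\tfrac12\log\big(1+\eta^2/\mathsf s_j(Q_\lambda)^2\big)\le C\eta N+CLN/j_0\le c_1N$$
for $\eta$ small and $j_0$ large, both independent of $\theta$.

The trace norm of $Q_\lambda-(I-\sigma X'_{SS})$ is $O(\theta N)$. So if $\theta$ is small in terms of $\eta$, Lemma \ref{lem:det} gives $\frac1{2N}\log\det(Q_\lambda^{\mathrm T}Q_\lambda+\eta^2)\ge\Lambda(\psi)/\sigma^2-c_1$. By Step 1, the sum above is at least $2c_1N$ when taken over all $j$. The first $j_0$ terms thus contribute at least $c_1N$. Hence $\mathsf s_1(Q_\lambda)$ is exponentially small, and so is $\mathsf s_1(M_\lambda)$.

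\smallskip
\emph{Step 3: conclusion.}
Fix distinct points $\lambda_1,\dots,\lambda_n$ in the interval, with $c_2(n-1)>L$. It suffices to bound the probability that $\mathsf s_1(M_{\lambda_k})\le e^{-c_2N}$ for all $k$.

Let $\xi$ be an independent uniformly distributed unit vector in $\R^S$. Choose unit vectors $v_k$ with $M_{\lambda_k}v_k\in\R\xi$, as functions of $\xi$, $A_1$ and $(I-\xi\otimes\xi)G$. Given the matrices, with probability at least $1/2$ the vector $\xi$ has inner product at least $1/N$ in absolute value with the least left singular vector of each $M_{\lambda_k}$. In that case
\begin{equation}\label{eq:small}
\|M_{\lambda_k}v_k\|\le Ne^{-c_2N},\qquad1\le k\le n.
\end{equation}
Now $\lambda-\mathcal J=\diag(e)M_\lambda$ and $\|\mathcal J\|\le C\sqrt N$. Apply $\prod_{l\ne k}(\mathcal J-\lambda_l)$ to a linear combination of the $v_l$. We find that \eqref{eq:small} implies $\|\sum_l\alpha_lv_l\|\ge N^{-n}\max_l|\alpha_l|$ for all $\alpha$.

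Condition on $\xi$, $A_1$ and $(I-\xi\otimes\xi)G$, and assume this last property. The vector $(\ip\xi{M_{\lambda_k}v_k})_k$ is Gaussian, with covariance $\sigma^2(1+\rho)N^{-1}\ip{Pv_k}{Pv_l}$. At least $n-1$ eigenvalues of this matrix exceed $N^{-O(1)}$. Thus \eqref{eq:small} has probability at most $N^{O(1)}e^{-c_2(n-1)N}=O(e^{-LN})$. The proof of Theorem \ref{thm:above} is complete. \qed

\appendix
\section{Approximation of the solution}\label{app:sim}

\begin{proof}[Proof of Lemma \ref{lem:sim}]
We begin with a growth estimate. Suppose that, on $[0,t_1]$,
\begin{equation}\label{eq:lin}
\dot d_i=c_i(t)\big((Ad)_i-d_i\big),\qquad0\le c_i(t)\le2x_i(t).
\end{equation}
We claim that $\|d(t)\|\le e^{CN^{1/3}}\|d(t_0)\|$ for $t_0\le t\le t_1$.

Split $[0,t_1]$ into $O(N^{1/3})$ intervals, each with $\int(1+\|x\|^2)dt\le N^{-1/3}$. It suffices to show that $\|d\|$ grows by a bounded factor on each. Fix one, of length $\tau\le N^{-1/3}$, and let $J$ be the set of $i$ for which $x_i$ exceeds $1/\tau$ somewhere on it. Each $i\in J$ has $\int(x_i^2+|\dot x_i|)dt\ge1/(4\tau)$. By \eqref{eq:LV}, the sum of these integrals over all $i$ is $O(N^{2/3})$. Hence $|J|=O(N^{1/3})$, and $\|A_{JJ}\|_2\le1/2$.

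Let $t_0\le t$ lie in the interval, and put $\hat d_i:=\sup_{[t_0,t]}|d_i|$. By \eqref{eq:lin}, $d_i(t)$ is an average of $d_i(t_0)$ and of earlier values of $(Ad)_i$. So for $i\in J$,
$$\hat d_i\le|d_i(t_0)|+\sum_{j\in J}|A_{ij}|\hat d_j+|(Ad_{J^c}(t_0))_i|+\int_{t_0}^t|(A\dot d_{J^c})_i| .$$
Taking norms gives $\|\hat d_J\|\le C\|d(t_0)\|+C\int\|\dot d_{J^c}\|$. Also $\|\dot d_{J^c}\|\le C\|d\|/\tau$. Gronwall's inequality yields $\|d(t)\|\le C\|d(t_0)\|$, which proves the claim.

The function $\xi(t):=\int_0^tx$ solves $\dot\xi=\Psi(t,\xi)$, where
$$\Psi_i(t,\xi):=x_i(0)\exp\big(t+(A\xi)_i-\xi_i\big).$$
Complex changes of size $c$ in $t$, and of norm $cN^{-1/2}$ in $\xi$, alter each $|\Psi_i|$ by a factor of at most $2$. By Cauchy's existence theorem, the solution through a point $(t',\xi')$ is analytic, and stays within $cN^{-1/2}$ of $\xi'$, on the disk of radius $4\tau'$ about $t'$, where
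$$\tau':=\frac{cN^{-1/2}}{8(1+\|\Psi(t',\xi')\|)}.$$

Let $n_0:=\lceil N^{2/5}\rceil$. The Taylor coefficients of this solution up to order $n_0$ are found recursively, by applying $A$ once to each coefficient. Starting from $(0,0)$, we repeatedly advance time by $\tau'$ and replace $\xi'$ by the value of the Taylor polynomial. We stop after $N^{0.95}$ products, and let $\mathcal K$ be the span of $\bar x$ and all the coefficients.

Let $\tilde\xi$ follow the exact local solution during each step. It jumps by at most $4^{-n_0}$ between steps. Put $d:=\tilde\xi-\xi$. As long as $\|d\|\le N^{-2}$, the mean value theorem shows that $d$ satisfies \eqref{eq:lin} between jumps. Moreover, each completed step has $\int(1+\|x\|)dt\ge c'N^{-1/2}$, so there are $O(\sqrt N)$ steps. The growth estimate gives
$$\|d\|\le C\sqrt N\,e^{CN^{1/3}}4^{-n_0}=o(N^{-2}).$$
Hence the condition $\|d\|\le N^{-2}$ holds up to time $t_1$, and only $O(N^{9/10})$ products are used. Finally, $x(t)=\dot\xi(t)$ is within $(1+\|x(t)\|)/N$ of the derivative of the current Taylor polynomial, and that derivative lies in $\mathcal K$.
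\end{proof}

\end{document}
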